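\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\on}{\operatorname}
\newcommand{\mfd}{\on{mfd}}
\newcommand{\val}{\on{val}}
\newcommand{\dual}{\vee}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ti}{\tilde}
\newcommand{\qu}{/\kern-.7ex/}

\begin{document}

\title[Toric moment fibers and a Borsuk--Ulam theorem]{Non-displaceability
  of toric moment fibers via a Borsuk--Ulam theorem}
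\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Wilson and Woodward that
a critical point of the bulk-deformed potential obstructs
displaceability of a toric moment fiber, for quotients that may be
singular or non-compact. Floer cohomology is replaced by (i) a
gradient flow on a finite-dimensional space of trigonometric
polynomials and (ii) Stokes' theorem on products of hemispheres.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The {\em bulk-deformed potential} of a toric variety is an explicit
sum of exponentials whose critical points detect Lagrangian torus
orbits that no Hamiltonian flow can displace. The usual explanation is
that the potential counts holomorphic disks. In this paper we prove
the criterion using only Fourier series, ordinary differential
equations and differential forms.

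The setting is that of Wilson--Woodward \cite{ww}. Let $Y = \C^N$,
with Hamiltonian vector fields $i \nabla H$. The torus $U(1)^N =
\R^N/\Z^N$ acts on $Y$ with moment map $\mu(z) = (\pi|z_1|^2, \ldots,
\pi|z_N|^2)$. Let $G \subset U(1)^N$ be a subtorus, let $T =
U(1)^N/G$, and let $v_j \in \t$ be the image of the standard basis
vector $e_j \in \R^N$. Given real constants $\eps_j$, put
$$ l_j(\lambda) = \lan \lambda, v_j \ran - \eps_j, \qquad l =
(l_1,\ldots,l_N): \t^\dual \to \R^N . $$
Then $\mu^{-1}(l(\t^\dual))$ is a level set of the moment map for $G$.
Its quotient $X = Y \qu G$ has a moment map $\Phi: X \to \t^\dual$,
with image $\{ \lambda \mid l_j(\lambda) \ge 0 \text{ for all } j \}$.
We allow $X$ to be singular or non-compact, and the inequalities to be
redundant. The fiber $L_\lambda = \Phi^{-1}(\lambda)$ has preimage
$\ti{L}_\lambda = \mu^{-1}(l(\lambda))$ in $Y$. Hamiltonians on $X$
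are by definition those induced by $G$-invariant Hamiltonians on $Y$.
(In \cite{ww} the $v_j$ have the opposite sign and the $l_j$ carry a
factor $2\pi$. Neither convention affects the statements below.)

Write $\Lambda$ for the Novikov field of series $\sum c_n q^{d_n}$
with $c_n \in \C$ and real $d_n \to \infty$. The lowest exponent
occurring in a series is its valuation $\val$, and $\Lambda_0 = \{
\val \ge 0 \}$. For $\delta \in \Lambda_0^N$ the potential is
\begin{equation} \label{pot}
W_{\lambda,\delta}: \t^\dual \otimes \Lambda_0 \to \Lambda_0, \qquad
b \mapsto \sum_{j=1}^N e^{\lan v_j, b \ran - \delta_j}
q^{l_j(\lambda)} .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{ww}}] \label{main}
Let $\lambda \in \on{int}(\Phi(X))$, and suppose that
$W_{\lambda,\delta}$ has a critical point for some $\delta \in
\Lambda_0^N$. Then no Hamiltonian $H \in C^\infty([0,1] \times Y)^G$
displaces $\ti{L}_\lambda$. That is, $L_\lambda$ is non-displaceable
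in $X$.
\end{theorem}

The proof in \cite{ww} rests on the quasimap Floer theory of Woodward
\cite{wo}, which involves $A_\infty$ algebras and bimodules defined by
treed holomorphic disks. The first results of this form, for compact
smooth $X$, are due to Fukaya--Oh--Ohta--Ono \cite{fooo1},
\cite{fooo2}. Further Floer-theoretic approaches are those of
Cho--Poddar \cite{cp} and Wu--Xu \cite{wx}. Abreu--Macarini \cite{am}
deduce many cases by symplectic reduction from a few basic ones, which
are supplied by Floer theory. Proofs without holomorphic curves are
known for the Clifford torus (Tamarkin \cite{ta}) and for a class of
monotone toric manifolds (Borman--Zapolsky \cite{bz}). We know of no
earlier such proof of the general statement.

Our argument has two steps. Abbreviate $l = l(\lambda)$ and $|l| = l_1
+ \cdots + l_N$. In Section \ref{flow} we show that a displacement of
$\ti{L}_\lambda$ produces, for some $M \ge 1$, a $G$-equivariant map
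from an explicit union of products of spheres to $Y^M - \{0\}$. In
Section \ref{stokes} we show that such a map forces an identity of
polynomials on $\g \subset \R^N$,
\begin{equation} \label{identity}
(\xi_1 \cdots \xi_N)^M = \sum_{\lan k, l \ran > M|l|} p_k(\xi) \,
\xi^k \qquad \text{for all } \xi \in \g .
\end{equation}
Here $k \in \Z_{\ge 0}^N$, $\xi^k = \xi_1^{k_1} \cdots \xi_N^{k_N}$,
and the $p_k$ are real polynomials, all but finitely many of them
zero. On the other hand, at a critical point the terms of \eqref{pot}
form a vector $\xi \in \g \otimes \Lambda$ with $\val \xi_j = l_j$.
The two sides of \eqref{identity} then have different valuations.

\begin{example}[Circle quotients]
Let $G$ be a circle whose weights $w_1,\ldots,w_N$ are non-zero, and
let $l_1 = \cdots = l_N > 0$. With $\xi = s w$, the identity
\eqref{identity} would make $s^{NM}$ divisible by $s^{NM+1}$. So
$L_\lambda$ is non-displaceable. The weights $(1,\ldots,1)$ give the
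Clifford torus in $\P^{N-1}$, and the weights $(1,1,-2)$ give the
example $\C^2/\Z_2$ from the introduction of \cite{ww}.
\end{example}

The closest precedent for the method is Givental's fixed point theorem
for toric manifolds \cite{gi}; see also Tervil \cite{te}. Givental
lifts the problem to $\C^N$, as Fortune--Weinstein \cite{fw} did for
projective space. He then compares the equivariant cohomology of
sublevel sets of generating functions with ideals generated by
monomials $\xi^k$ on $\g$. Truncating the Fourier series in the action
functional goes back to Rabinowitz \cite{ra}. That a displacement
removes the periodic orbits of a bump function is the idea behind the
energy--capacity inequality \cite{vi}, \cite{hz}. Section \ref{stokes}
amounts to an estimate for an index of Fadell--Husseini \cite{fh}, and
the reading of the critical point equation through valuations appears
in \cite{fooo2} and Kim--Lee \cite{kl}. Our contribution is to reduce
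Theorem \ref{main} to the identity \eqref{identity} and to prove that
identity directly.

The proof of Theorem \ref{main}, completed in Section \ref{fibers},
uses no result from the papers just mentioned. In Section
\ref{orbifolds} we deduce the version for open toric orbifolds,
\cite[Theorem 4.7]{ww}, with the help of the standard classification
of toric manifolds. We prove non-displaceability only, and do not
recover the Floer cohomology groups of \cite{wo}.

\section{Displaceability and the action functional} \label{flow}

In this section we turn a displacing Hamiltonian into an equivariant
map. Fix $l \in \R_{>0}^N$ and an integer $r \ge |l|/\min_j l_j$. For
a loop $z: \R/\Z \to Y$ of class $W^{1,2}$ write $z(t) = \sum_m z_m
e^{2\pi i m t}$, with $z_m = (z_{1,m},\ldots,z_{N,m}) \in Y$. Set
$$ Q(z) = \frac12 \int_0^1 \lan -i\dot z, z \ran \, dt = \pi \sum_m m
|z_m|^2, \qquad \bar\mu(z) = \int_0^1 \mu(z(t)) \, dt , $$
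so that $\bar\mu_j(z) = \pi \sum_m |z_{j,m}|^2$. The torus $U(1)^N$
acts on loops pointwise. Norms and gradients on spaces of loops are
those of $L^2$.

\begin{definition} \label{spheres}
For an integer $M \ge 1$, let $E_M$ be the space of loops with $z_m =
0$ unless $-M \le m \le rM$. Let $P_M = \{ z \in E_M \mid \bar\mu(z) =
l \}$, which is a product of $N$ spheres. Define
\begin{align*}
A_M &= \{ k \in \Z_{\ge 0}^N \mid \lan k, l \ran \le M|l| \}, \\
S^k &= \{ z \in P_M \mid z_{j,m} = 0 \text{ whenever } m > k_j - M \}
\quad (k \in A_M), \\
K_M &= \bigcup_{k \in A_M} S^k .
\end{align*}
\end{definition}

Since $k_j \le rM$ for $k \in A_M$, the set $S^k$ is a product of
spheres of dimensions $2k_j + 1$. On it $Q \le \sum_j (k_j - M) l_j
\le 0$. Thus $K_M$ is a compact $U(1)^N$-invariant set on which
\begin{equation} \label{onK}
Q \le 0, \qquad \bar\mu = l .
\end{equation}

\begin{proposition} \label{map}
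Suppose that a $G$-invariant Hamiltonian displaces $\mu^{-1}(l)$. Then
for some $M \ge 1$ there is a smooth $G$-equivariant map $f: P_M \to
Y^M$ with no zeros on $K_M$.
\end{proposition}

We first set up the functional used in the proof. After rescaling time
and multiplying by a radial cutoff function, we may assume that the
Hamiltonian $H_t(y)$ vanishes for $|y| \ge R$ and that its time-one
flow $\phi$ displaces $\mu^{-1}(l)$. Since $\mu$ is proper, $\phi$
also displaces $\mu^{-1}(V)$ for some compact neighborhood $V$ of $l$.
Let
$$ C = \sup_{t,y} \left( |H_t(y)| + \tfrac12 |y| \, |\nabla H_t(y)|
\right) . $$
Choose a smooth function $h: \R^N \to [0,2C+1]$, supported in $V$,
with $h(l) = 2C+1$. For $0 < \eta < 1$ we run the flow of $H$ in time
$\eta$: put $H^\eta_t = \eta^{-1} H_{t/\eta}$ for $t \in [0,\eta]$ and
$H^\eta_t = 0$ for $t \in (\eta,1]$. The functional
$$ F(z) = Q(z) - \int_0^1 H^\eta_t(z(t)) \, dt - h(\bar\mu(z)) $$
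is $G$-invariant, and its middle term is at most $C$ in absolute
value. Its gradient is
$$ \nabla F(z) = -i\dot z - \nabla H^\eta_t(z) - 2\pi \theta(z) z ,
\qquad \theta(z) := (\nabla h)(\bar\mu(z)) \in \R^N , $$
where $\theta(z)$ acts on $Y$ as a diagonal matrix independent of $t$.

\begin{lemma} \label{crit}
If $\eta$ is small enough, every loop with $\nabla F(z) = 0$ has $F(z)
\ge -C$.
\end{lemma}

\begin{proof}
Such a loop solves
\begin{equation} \label{ode}
\dot z = i \nabla H^\eta_t(z) + 2\pi i \theta(z) z .
\end{equation}
If $\bar\mu(z) \notin V$, then $h(\bar\mu(z))$ and $\theta(z)$ vanish,
and
$$ F(z) = \int_0^1 \left( \tfrac12 \lan \nabla H^\eta_t(z), z \ran -
H^\eta_t(z) \right) dt \ge -C . $$
It remains to exclude, for small $\eta$, solutions with $\bar\mu(z)
\in V$.

By \eqref{ode}, $|z(t)|$ is locally constant where it exceeds $R$. So
either $|z(t)| \le R$ for all $t$, or $|z(t)|$ is constant. Solutions
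with $\bar\mu(z) \in V$ are therefore bounded uniformly in $t$ and
$\eta$. On $[\eta,1]$ the equation preserves $\mu$, and $z(1) = z(0)$,
so
$$ \mu(z(0)) = \mu(z(\eta)) = \bar\mu(z) + O(\eta) . $$
The path $w(s) = z(\eta s)$, $s \in [0,1]$, solves $w' = i \nabla
H_s(w) + O(\eta)$. Gronwall's inequality gives
$$ z(\eta) = \phi(z(0)) + O(\eta) . $$
If such solutions existed for a sequence $\eta \to 0$, any limit point
$y$ of their initial values would satisfy $\mu(y) = \mu(\phi(y)) \in
V$. This is impossible because $\phi$ displaces $\mu^{-1}(V)$.
\end{proof}

Fix $\eta$ as in Lemma \ref{crit}. The restriction $F_M$ of $F$ to
$E_M$ is a smooth function. If $\Pi_M$ denotes orthogonal projection
to $E_M$, then
\begin{equation} \label{gradM}
\nabla F_M(z) = -i\dot z - \Pi_M \nabla H^\eta_t(z) - 2\pi \theta(z) z .
\end{equation}
The last two terms are bounded in $L^2$ independently of $z$ and $M$,
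because $H$ and $h$ have compact support.

\begin{lemma} \label{gradient}
There is an $M$ such that $\Vert \nabla F_M \Vert \ge 1/M$ on the set
$\{ F_M \le -C-1 \}$.
\end{lemma}

\begin{proof}
Otherwise there are loops $z^M \in E_M$ with $F(z^M) \le -C-1$ and
$\Vert \nabla F_M(z^M) \Vert \to 0$. By \eqref{gradM} the derivatives
$\dot z^M$ are bounded in $L^2$. Hence the loops are equicontinuous
and have bounded diameter.

Suppose that $|z^M(0)| \to \infty$ along a subsequence. Eventually the
loops of the subsequence avoid the ball of radius $R$ and have
$\bar\mu(z^M) \notin V$. Then $\Vert \dot z^M \Vert \to 0$ by
\eqref{gradM}, and $|F(z^M)| = |Q(z^M)| \le \Vert \dot z^M
\Vert^2/4\pi \to 0$, a contradiction.

So the loops are uniformly bounded, and a subsequence converges
uniformly to a loop $z$. The projections $\Pi_M$ have norm one and
tend strongly to the identity. Therefore the last two terms of
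\eqref{gradM} converge in $L^2$ along this subsequence, and so do the
derivatives $\dot z^M$. In the limit $\nabla F(z) = 0$ and $F(z) \le
-C-1$, contrary to Lemma \ref{crit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{map}]
Take $M$ as in Lemma \ref{gradient}. The vector field $-\nabla F_M$ is
the sum of a linear and a bounded one, so its flow $\psi_s$ exists for
all time. The flow is smooth and $G$-equivariant. Let $z \in K_M$. By
\eqref{onK},
$$ F(z) \le C - (2C+1) = -C-1 , $$
and so Lemma \ref{gradient} gives $F(\psi_s(z)) \le -C-1-s/M^2$ for
all $s \ge 0$. At time $s = (2C+1)M^2$ we obtain
$$ Q(\psi_s(z)) \le F(\psi_s(z)) + C + (2C+1) \le -1 . $$
Hence $\psi_s(z)$ has a non-zero Fourier coefficient of negative
frequency. For this value of $s$, define $f$ on $P_M$ by
$f(z) = (\psi_s(z)_{-1}, \ldots, \psi_s(z)_{-M})$.
\end{proof}

\section{A Borsuk--Ulam theorem} \label{stokes}

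The following statement is purely topological. We keep the notation of
Definition \ref{spheres}.

\begin{proposition} \label{bu}
If a smooth $G$-equivariant map $f: P_M \to Y^M$ has no zeros on
$K_M$, then an identity of the form \eqref{identity} holds.
\end{proposition}

Let $\iota_j$ denote contraction with the vector field on $P_M$ that
generates the action $z_j \mapsto e^{2\pi i s} z_j$ on the $j$-th
component of a loop. We work with differential forms of mixed degree
that depend polynomially on $\xi \in \g$, and with the Cartan
differential (see e.g.\ \cite{ab})
$$ d_\xi = d - \sum_{j=1}^N \xi_j \iota_j . $$
This is an odd derivation, and by Cartan's formula its square vanishes
on $G$-invariant forms. The integral of a form over a manifold means
the integral of its component of the appropriate degree.

The first lemma is the familiar vanishing of the Euler class of a
bundle with a nowhere-zero section.

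\begin{lemma} \label{euler}
For $f$ as in Proposition \ref{bu}, there is a $U(1)^N$-invariant form
$\beta$ on $P_M$, polynomial in $\xi \in \g$, such that
\begin{equation} \label{exact}
(\xi_1 \cdots \xi_N)^M + d_\xi \beta = 0 \quad \text{at every point of
} K_M .
\end{equation}
\end{lemma}

\begin{proof}
The components $f_{j,m}: P_M \to \C$, for $1 \le j \le N$ and $1 \le m
\le M$, satisfy $f_{j,m}(gz) = g_j f_{j,m}(z)$ for $g \in G$. Choose
$c > 0$ with $\max_{j,m} |f_{j,m}| > 2c$ on $K_M$. Choose a smooth
function $\chi$ equal to $0$ on $[0,c]$ and to $1$ on $[2c,\infty)$.
The one-forms
$$ \alpha_{j,m} = \chi(|f_{j,m}|) \, \frac{d \arg f_{j,m}}{2\pi} $$
are smooth and $G$-invariant. For $\xi \in \g$ the even form
$$ \xi_j + d_\xi \alpha_{j,m} = \xi_j \bigl( 1 - \chi(|f_{j,m}|)
\bigr) + d\alpha_{j,m} $$
vanishes wherever $|f_{j,m}| > 2c$. So the product of these $NM$ forms
vanishes at every point of $K_M$.

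Expand this product. One term is $(\xi_1 \cdots \xi_N)^M$. Every other
term is a monomial in $\xi$ times a form
$$ d_\xi \alpha \wedge d_\xi \alpha' \wedge \cdots = d_\xi ( \alpha
\wedge d_\xi \alpha' \wedge \cdots ) , $$
where $\alpha, \alpha', \ldots$ are among the $\alpha_{j,m}$. This
gives \eqref{exact} for some $\beta$. Finally, average $\beta$ over
$U(1)^N$. Equation \eqref{exact} persists, since the action commutes
with $d_\xi$ and preserves $K_M$.
\end{proof}

For $k \in A_M$ let $B^k \subset S^k$ be the set on which each of the
top coefficients $z_{j,k_j-M}$ is real and non-negative. It is a
product $B_1^{k_1} \times \cdots \times B_N^{k_N}$, where $B_j^a$ is a
closed hemisphere of dimension $2a$ and $B_j^0$ is a point.

\begin{lemma} \label{cells}
The $B^k$ can be oriented, with the point $B^0$ positive, so that
every $U(1)^N$-invariant form $\beta$ satisfies
$$ \int_{B^k} d\beta = \sum_{j \,:\, k_j > 0} \int_{B^{k-e_j}} \iota_j
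\beta . $$
\end{lemma}

\begin{proof}
For $a \ge 1$ the boundary of $B_j^a$ is the sphere in the span of the
lowest $a$ frequencies. The map
$$ \R/\Z \times B_j^{a-1} \to \partial B_j^a, \qquad (s,z) \mapsto
e^{2\pi i s} z $$
is a diffeomorphism from the interior of its domain onto the subset,
of full measure, where the highest of these $a$ coefficients is
non-zero. Orient the $B_j^a$ inductively so that these maps preserve
orientation, and give $B^k$ the product orientation.

All factors of $B^k$ have even dimension, so no signs arise in
parametrizing its $j$-th boundary face by $\R/\Z \times B^{k-e_j}$. By
invariance, the pull-back of $\beta$ under this parametrization has
top-degree part $ds \wedge (\iota_j \beta)|_{B^{k-e_j}}$. Now apply
Stokes' theorem and integrate over $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bu}]
Take $\beta$ from Lemma \ref{euler}, and for $k \in A_M$ define
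polynomials $a_{k,j}(\xi) = \int_{B^k} \iota_j \beta$. Integrating
\eqref{exact} over $B^k \subset K_M$ and using Lemma \ref{cells}, we
find that for $\xi \in \g$
$$ \sum_{j=1}^N \xi_j a_{k,j} - \sum_{j \,:\, k_j > 0} a_{k-e_j,j} =
\begin{cases} (\xi_1 \cdots \xi_N)^M & k = 0, \\ 0 & k \ne 0 .
\end{cases} $$
Multiply by $\xi^k$ and add over $k \in A_M$. The first sum
contributes $\xi^{k+e_j} a_{k,j}$ for every pair $(k,j)$ with $k \in
A_M$. The second subtracts the same term for exactly those pairs with
$k + e_j \in A_M$. What remains is
$$ (\xi_1 \cdots \xi_N)^M = \sum_{k \in A_M, \ k + e_j \notin A_M}
a_{k,j}(\xi) \, \xi^{k+e_j} , $$
which has the form \eqref{identity}.
\end{proof}

\section{Non-displaceability of toric moment fibers} \label{fibers}

We now combine the two propositions.

\begin{proof}[Proof of Theorem \ref{main}]
First we reduce to the case that every $l_j(\lambda)$ is positive. If
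$l_j$ vanishes at the interior point $\lambda$, then $v_j = 0$. In
that case the $j$-th term of \eqref{pot} is constant and the $j$-th
circle factor lies in $G$. Its fixed set $\{ z_j = 0 \}$ contains
$\ti{L}_\lambda$ and is preserved by every $G$-invariant Hamiltonian
flow. So the coordinate $z_j$ may be discarded.

Write $l = l(\lambda) \in \R_{>0}^N$. Let $b$ be a critical point of
$W_{\lambda,\delta}$ and set
$$ \xi_j = e^{\lan v_j, b \ran - \delta_j} q^{l_j} \in \Lambda_0 . $$
The critical point equation reads $\sum_j \xi_j v_j = 0$, which says
that $\xi \in \g \otimes_\R \Lambda$. The exponential of an element of
$\Lambda_0$ is a unit of $\Lambda_0$, so $\val \xi_j = l_j$.

Suppose that a $G$-invariant Hamiltonian displaces $\ti{L}_\lambda =
\mu^{-1}(l)$. By Propositions \ref{map} and \ref{bu}, an identity
\eqref{identity} holds for some $M$. Being an identity of polynomials
on $\g$, it remains true on $\g \otimes_\R \Lambda$, so we may
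evaluate it at $\xi$. The left side has valuation $M|l|$. Since
$p_k(\xi) \in \Lambda_0$, each of the finitely many terms on the right
has valuation at least $\lan k, l \ran > M|l|$. This is a
contradiction.
\end{proof}

\begin{remark} \label{linear}
Every unit of $\Lambda_0$ is an exponential. Hence
$W_{\lambda,\delta}$ has a critical point for some $\delta$ if and
only if there is a relation $\sum_j \xi_j v_j = 0$ with $\val \xi_j =
l_j(\lambda)$ for all $j$. Given the relation, take $b = 0$ and solve
for $\delta$.
\end{remark}

\section{Open toric orbifolds} \label{orbifolds}

The examples in \cite{ww} come from adding spurious inequalities to
the moment polytope of an orbifold. In this section we derive the
corresponding statement from Theorem \ref{main}, following the cutoff
argument given there.

\begin{definition}
A connected Hamiltonian $T$-orbifold $X$ of dimension $2\dim T$ is an
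{\em open symplectic toric orbifold} if
\begin{enumerate}
\item $T$ acts freely on a dense open set;
\item the moment map $\Phi$ is proper as a map onto its image; and
\item $\Phi(X)$ is cut out by finitely many affine inequalities, each
  of which is strict or has slope in the integral lattice $\t_\Z$.
\end{enumerate}
A subset of $X$ is {\em displaceable} if the flow of some $H \in
C_c^\infty([0,1] \times X)$ disjoins it from itself.
\end{definition}

Write $X^{\mfd}$ for the set of points with trivial orbifold group. By
a {\em facet} we mean a facet of the closure of $\Phi(X)$ that meets
$\Phi(X)$. Its {\em normal} $v$ is the primitive inward normal,
multiplied by the order of the orbifold group over its interior. Its
{\em defining function} is the affine function of slope $v$ that
vanishes on it. We use two standard facts of toric geometry.

\begin{enumerate}
\item[(A)] The moment map induces a homeomorphism $X/T \to \Phi(X)$. A
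  point $x$ lies in $X^{\mfd}$ if and only if the normals of the
  facets through $\Phi(x)$ form part of a basis of $\t_\Z$. See
  Lerman--Tolman \cite{lt}, and Bjorndahl--Karshon \cite{bk} for the
  passage from compactness to properness.
\item[(B)] If the moment maps of two symplectic toric $T$-manifolds
  identify their orbit spaces with the same convex set $\Delta \subset
  \t^\dual$, then there is an equivariant symplectomorphism between
  them preserving the moment maps. This is Karshon--Lerman
  \cite[Theorem 1.3]{kale}, since $H^2(\Delta; \t_\Z \times \R) = 0$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 4.7]{ww}}] \label{open}
Let $X$ be an open symplectic toric orbifold. Let $l_1,\ldots,l_N$ be
affine functions with slopes $v_j \in \t_\Z$, consisting of the
defining functions of the facets, each listed once, and finitely many
other functions that are positive on $\Phi(X^{\mfd})$. Let $\lambda
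\in \on{int}(\Phi(X))$. If the potential \eqref{pot} has a critical
point for some $\delta \in \Lambda_0^N$, then $\Phi^{-1}(\lambda)$ is
non-displaceable in $X$.
\end{theorem}

The {\em semipositive} functions allowed in \cite{ww} are by
definition positive on $\Phi(X^{\mfd})$, so they are all allowed here.
We illustrate the statement with one of the regions found in that
paper.

\begin{example}[An open set of non-displaceable fibers]
The facets of $\P(1,3,5)$ have defining functions $l_1 = \lambda_1$,
$l_2 = \lambda_2$ and $l_3 = 15 - 5\lambda_1 - 3\lambda_2$. For $c \ge
0$ the functions
$$ l_4 = 3 - \lambda_1 + c, \qquad l_5 = 6 - 2\lambda_1 - \lambda_2 + 2c $$
are positive on the polytope, except possibly at the orbifold vertex
$(3,0)$. Let $\lambda$ lie in the non-empty open triangle
$$ \lambda_1 + \lambda_2 > 3, \qquad \lambda_1 > \lambda_2, \qquad
5\lambda_1 + 4\lambda_2 < 15 , $$
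and take $c = \lambda_1 + \lambda_2 - 3$. At $\lambda$ we have $l_2 =
l_4 = l_5 < \min(l_1,l_3)$. Hence
$$ \xi = q^{l_2}(0,1,0,-2,1) + q^{l_1}(1,0,0,1,0) + q^{l_3}(0,3,1,-5,0) $$
satisfies $\sum_j \xi_j v_j = 0$ and $\val \xi_j = l_j$. By Remark
\ref{linear} and Theorem \ref{open}, the fiber over $\lambda$ is
non-displaceable.
\end{example}

\begin{proof}[Proof of Theorem \ref{open}]
Let $b_0$ be the critical point, and suppose that the flow $\phi_t$ of
$H$ displaces $\Phi^{-1}(\lambda)$. The flow preserves orbifold
groups, so the compact set $Z = \bigcup_{t \in [0,1]}
\phi_t(\Phi^{-1}(\lambda))$ lies in $X^{\mfd}$.

Choose a basis $u_1,\ldots,u_n$ of $\t_\Z$, and $\rho$ so large that
the $2n$ affine functions $\rho \pm \lan \, \cdot - \lambda, u_a \ran$
are positive on $\Phi(Z)$. Append these functions to the list, with
bulk parameters $\pm \lan u_a, b_0 \ran$. This adds
$$ q^\rho \sum_{a=1}^n \left( e^{\lan u_a, b - b_0 \ran} + e^{-\lan
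u_a, b - b_0 \ran} \right) $$
to the potential, so $b_0$ is still a critical point. We continue to
write $l_1,\ldots,l_N$ for the enlarged list. The slopes now generate
$\t_\Z$, so $e_j \mapsto v_j$ defines a surjection $U(1)^N \to T$
whose kernel $G$ is a torus. Theorem \ref{main} applies to the
resulting quotient $X' = Y \qu G$, whose polytope is $\Delta' =
\bigcap_j \{ l_j \ge 0 \}$.

Let $\Delta$ be the part of $\Phi(X^{\mfd})$ on which the $2n$ new
functions are positive. It contains $\Phi(Z)$. It is convex by (A),
since a facet through an interior point of a segment in $\Phi(X)$
contains the whole segment. The only $l_j$ vanishing at a point $\nu
\in \Delta$ are the defining functions of the facets through $\nu$,
and by (A) their slopes are part of a lattice basis. It follows that
the sets $\Delta$, $\Delta'$ and $\Phi(X)$ coincide near $\nu$, and
that $G$ acts freely on $\mu^{-1}(l(\nu))$. Thus $\mu^{-1}(l(\Delta))$
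is a submanifold of $Y$, and its quotient by $G$ is a symplectic toric
manifold, open in $X'$, with orbit space $\Delta$. By (B) this
manifold is isomorphic to the neighborhood $\Phi^{-1}(\Delta)$ of $Z$
in $X$.

Multiply $H$ by a cutoff function that equals $1$ near $Z$ and has
compact support in $\Phi^{-1}(\Delta)$. Pull the result back to
$\mu^{-1}(l(\Delta))$, extend it to a compactly supported function on
$Y$, and average over $G$. On $\mu^{-1}(l(\Delta))$ the flow of this
invariant Hamiltonian covers the flow of the cut-off $H$. It therefore
displaces $\ti{L}_\lambda$, contradicting Theorem \ref{main}.
\end{proof}

\end{document}
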